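\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{natbib}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\1}{{\bf 1}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}

\begin{document}

\title{Sharp conditions for the existence of $g$-measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, in terms of topological pressure, for an arbitrary measurable $g$-function on a finite alphabet to have a stationary $g$-measure. For non-null $g$-functions, we find the optimal growth of the set of discontinuities that guarantees existence, up to an integral test on the second order term. We also prove that existence is not a Borel property of the $g$-function.
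\end{abstract}

\maketitle

\section{Introduction}

A $g$-function prescribes the law of the next symbol of a process given its whole past, and a $g$-measure is a stationary law that obeys this prescription. This paper answers the following question for finite alphabets: exactly which $g$-functions have a $g$-measure?

These processes go back to \citet{DF} and, in ergodic theory, to \citet{Keane}. Existence follows from compactness when $g$ is continuous, but a single discontinuity can destroy it \citep{CCPP}. Adapting an idea of \citet{BPS}, \citet{GP} proved existence when the set $\D$ of discontinuities has negative topological pressure and $g$ is bounded below near $\D$. They deduced that, if $g\geq\varepsilon$ on an alphabet $A$, it suffices that the exponential growth rate of $\D$ be smaller than $[1-(|A|-1)\varepsilon]^{-1}$.

The strongest general result we know of is due to \citet{FGP}: a Ces\`aro limit of the chain started from a fixed past is a $g$-measure as soon as it does not charge $\D$. This allowed them to remove the lower bound on $g$ from the pressure criterion. Under positivity assumptions, they also treated the cases where $\D$ is countable or avoids a given word. All these conditions are only sufficient, and they only produce measures that vanish on $\D$.

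Our main result (Theorem \ref{exact}) is a necessary and sufficient condition, with no assumption on $g$ or on $\D$. We penalise the pasts at which $g$ is badly behaved, and ask that the pressure decrease at most linearly in the strength of the penalty. The slope turns out to be the least mean penalty of a $g$-measure. The criterion can be checked on autoregressive models with non-summable coefficients, which are discontinuous everywhere.

We then return to conditions on the size of $\D$. Theorem \ref{cover} contains the explicit criteria just listed, and shows that it suffices for the Hausdorff dimension of $\D$ to be smaller than the entropy produced by the chain. In particular, the constant $[1-(|A|-1)\varepsilon]^{-1}$ can be replaced by the exponential of a Shannon entropy. Theorem \ref{test} shows that the new constant is optimal and settles the critical case. Finally, one might hope for an exact criterion as explicit as these, with no penalty to choose. Theorem \ref{borel} rules this out.

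Several ideas are borrowed. The proof of Theorem \ref{exact} combines the variational characterisation of $g$-measures of \citet{Led} with the variational principle for upper semicontinuous potentials \citep[see][]{Keller}. Its formulation through Ces\`aro averages is a tightness condition, in the tradition of \citet{OU} and \citet{LS}. The comparison of entropy with dimension is that of \citet{Bil}, and its refinement by the law of the iterated logarithm is in the spirit of \citet{PUZ}. The proof of Theorem \ref{borel} uses a variant of the multiscale construction of \citet{BK}.

\section{Notations, definitions and main results}

Let $A$ be a finite alphabet with $|A|\geq2$, and let $X=A^{-\NN}$ be the compact space of pasts $x=\ldots x_{-1}x_0$. The shift $T$ erases the last symbol. We write $xw$ for the past $x$ followed by the word $w$, and $Ew=\{xw:x\in E\}$ for $E\subset X$. The cylinder of pasts ending with $w$ is $[w]$, and $[W]=\bigcup_{w\in W}[w]$. We denote by $\C_n$ the partition into cylinders of length $n$, by $C_n(x)$ its element containing $x$, and by $E^n$ the set of words $w\in A^n$ with $[w]\cap E\neq\emptyset$. We put $S_nf=\sum_{i<n}f\circ T^i$ and $\phi_n=\prod_{i<n}\phi\circ T^i$, and we agree that $0\cdot\infty=0$.

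A \emph{$g$-function} is a Borel map $g:X\to[0,1]$ with $\sum_{a\in A}g(xa)=1$ for all $x$. Its transfer operator is $Lf(x)=\sum_ag(xa)f(xa)$. A \emph{$g$-measure} is a Borel probability $\mu$ with $L^*\mu=\mu$. Equivalently, $\mu$ is $T$-invariant and the last symbol has law $g(x\,\cdot)$ given that the preceding ones form $x$. The set of discontinuity points of $g$ is $\D$. As in \citet{GP}, the pressure of $E\subset X$ for a weight $\phi:X\to[0,1]$ is
\[
P_\phi(E)=\limsup_{n\to\infty}\frac1n\log\sum_{w\in E^n}\sup_{[w]}\phi_n .
\]

\begin{Def}
A function $V:X\to[0,\infty]$ is a \emph{Lusin function} for $g$ if, for every $r<\infty$, the set $\{V\leq r\}$ is closed and the restriction of $g$ to it is continuous.
\end{Def}

\begin{Theo}\label{exact}
A $g$-function $g$ has a $g$-measure if and only if
\begin{itemize}
\item[{\bf (H1)}] there are a Lusin function $V$ and a constant $c<\infty$ such that $P_{ge^{-tV}}(X)\geq-ct$ for all $t>0$.
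\end{itemize}
More precisely, every Lusin function $V$ satisfies
\begin{equation}\label{formula}
\inf_{\mu\ g\text{-measure}}\int V\,d\mu
=\lim_{t\downarrow0}\frac{-P_{ge^{-tV}}(X)}{t}
=\lim_{n\to\infty}\frac1n\inf_{x\in X}\sum_{k=1}^nL^kV(x)
\end{equation}
in $[0,\infty]$, with $\inf\emptyset=\infty$. The infimum on the left is attained when it is finite.
\end{Theo}

\begin{Rem}
If $g$ is continuous, one can take $V=0$. If $(U_j)$ is a decreasing sequence of open sets containing $\D$, then $\sum_j\1_{U_j}$ is a Lusin function. By outer regularity, a probability integrates a function of this form if and only if it vanishes on $\D$. These particular functions thus account for the measures obtained by \citet{GP} and \citet{FGP}. The next example needs a different one.
\end{Rem}

\begin{Ex}\label{auto}
Let $A=\{-1,1\}$, let $\chi:\mathbb R\to[-1,1]$ be continuous, and set
\[
g(x)=\tfrac12\big(1+x_0\,\chi(\Theta(x))\big),\qquad \Theta(x)=\sum_{k\geq1}\theta_kx_{-k},
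\]
with $g(x)=1/2$ where the series diverges. This autoregressive model is usually studied for $\sum|\theta_k|<\infty$ \citep{CFF}. We take instead $\theta_k=r_kk^{-\alpha}$, where $1/2<\alpha\leq1$ and $(r_k)$ is the Rudin--Shapiro sequence of signs. We claim that there is a $g$-measure under which the series converges almost surely.

Let $\mathcal J_j$ be the family of dyadic intervals of integers contained in $[2^j,2^{j+1})$, and let $\Theta_J(x)=\sum_{k\in J}\theta_kx_{-k}$. Fix $0<\gamma<2\alpha-1$ and define the lower semicontinuous function
\[
V=\sum_{j\geq0}2^{\gamma j}\sum_{J\in\mathcal J_j}\Theta_J^2 .
\]
An initial segment of $[2^j,2^{j+1})$ is a disjoint union of at most $j+1$ dyadic intervals. On $\{V\leq r\}$, the sum over such a segment is therefore at most $((j+1)r2^{-\gamma j})^{1/2}$ in absolute value. So the series converges uniformly on $\{V\le r\}$, and $V$ is a Lusin function.

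For $|z|=1$, the sum of $r_kz^k$ over a dyadic interval $J$ has modulus at most $(2|J|)^{1/2}$ \citep{Rudin}. Hence the sum over an initial segment of $J$ has modulus at most $5|J|^{1/2}$. Summation by parts gives
\[
\kappa_J:=\sup_{|z|=1}\Big|\sum_{k\in J}\theta_kz^k\Big|\leq5\cdot2^{-\alpha j}|J|^{1/2}\qquad(J\in\mathcal J_j),
\]
so that $\kappa:=\sum_j2^{\gamma j}\sum_{J\in\mathcal J_j}\kappa_J^2\leq25\sum_j(j+1)2^{(\gamma+1-2\alpha)j}<\infty$. If $|w|=n$, the past $y=1^\infty w$ differs from the constant past $1^\infty$ by a sequence of $\ell^2$-norm at most $2\sqrt n$. Parseval's identity gives $\sum_{i<n}\Theta_J(T^iy)^2\leq(\sqrt n\,\kappa_J+2\sqrt n\,\kappa_J)^2$, whence $S_nV(y)\leq9\kappa n$. Averaging over $w$ with the weights $g_n(1^\infty w)$, we get $\sum_{k=1}^nL^kV(1^\infty)\leq9\kappa n$. By \eqref{formula}, some $g$-measure $\mu$ has $\int V\,d\mu<\infty$, which proves the claim.

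Suppose that $\chi$ is not constant and $\sup|\chi|<1$. Then every function equal to $g$ $\mu$-almost everywhere is discontinuous at every point. Indeed, let $C$ be a cylinder and $O$ an open interval. Since $\theta_k\to0$ and $\sum|\theta_k|=\infty$, some $y\in C$ has $\Theta(y)\in O$. The tail $\sum_{k\geq m}\theta_kx_{-k}$ depends only on $T^mx$ and tends to $0$ almost surely. Given $T^mx$, the cylinder $C_m(y)$ has probability at least $(\inf g)^m>0$. Taking $m$ large, we obtain $\mu(C\cap\{\Theta\in O\})>0$.
\end{Ex}

We now give conditions that involve no auxiliary function. Define the \emph{entropy} of $g$ by
\[
h_g=\limsup_{n\to\infty}\frac1n\sup_{x\in X}\sum_{w\in A^n}-g_n(xw)\log g_n(xw),
\]
and, for $s\geq0$ and $W\subset A^n$, put
\[
\omega_s(W)=\min\Big\{\sup_{x\in X}\sum_{w\in W}g_n(xw),\ |W|e^{-sn}\Big\}.
\]

\begin{Theo}\label{cover}
Let $s=0$ or $0<s<h_g$. Assume that
\begin{itemize}
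\item[{\bf (H2)}] for every $\eta>0$, there are countably many sets $W_i\subset A^{n_i}$ with $\D\subset\bigcup_i[W_i]$ and $\sum_i\omega_s(W_i)<\eta$.
\end{itemize}
Then there is a $g$-measure $\mu$ with $\mu(\D)=0$.
\end{Theo}

Let $\dim$ denote the Hausdorff dimension for the metric giving diameter $e^{-n}$ to the cylinders of length $n$. It satisfies $\dim\D\leq\log\overline{gr}(\D)$, where $\overline{gr}(\D)=\limsup_n|\D^n|^{1/n}$. For $0<\varepsilon<1/|A|$, consider the probability vector $p=(1-(|A|-1)\varepsilon,\varepsilon,\ldots,\varepsilon)$ on $A$, and set
\[
H_\varepsilon=-\sum_ap_a\log p_a,\qquad \sigma_\varepsilon^2=\sum_ap_a(\log p_a)^2-H_\varepsilon^2>0 .
\]

\begin{Cor}\label{coro}
There is a $g$-measure vanishing on $\D$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\liminf_n\sup_x\sum_{w\in\D^n}g_n(xw)=0$;
\item[(ii)] $\dim\D<h_g$;
\item[(iii)] $g\geq\varepsilon$ and $\dim\D<H_\varepsilon$, for instance $g\geq\varepsilon$ and $\overline{gr}(\D)<e^{H_\varepsilon}$.
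\end{enumerate}
\end{Cor}

\begin{Rem}
Case (i) holds if $P_g(\D)<0$ or $P_g(T\D)<0$. It also holds if some word $v$ occurs in no element of $T\D$ and $\delta=\inf_xg_{|v|}(xv)>0$, because the sum is then at most $(1-\delta)^{\lfloor(n-1)/|v|\rfloor}$. Case (iii) covers countable sets. We thus recover Theorem 1 of \citet{GP} and the three explicit existence criteria of \citet[Section 2]{FGP}. Moreover $e^{H_\varepsilon}>[1-(|A|-1)\varepsilon]^{-1}$. For $|A|=2$ and $\varepsilon=0.1$, the admissible growth rate goes from $1.11\ldots$ to $1.38\ldots$
\end{Rem}

The value $0$ in (i) cannot be replaced by any positive number, and $P_g(\D)\leq0$ is not sufficient, even for non-null $g$. The following example is in the spirit of one due to N.~Berger, reported by \citet{FGP}.

\begin{Ex}
Let $A=\{0,1\}$ and $m\geq1$, and let $G$ be the set of pasts in which $1$ has frequency $1/2$. Put $g(x1)=3/4$ for $x\in G\cap[0^m]$ and $g(x1)=1/2$ otherwise. Then $\D=T^{-1}[0^m]$. As $x$ varies, there are at most $m+2$ different laws $g_n(x\,\cdot)$ on $A^n$, and for $n>m$ each gives mass at most $2^{-m}$ to $\D^n$. Hence $\sum_{w\in\D^n}\sup_{[w]}g_n\leq(m+2)2^{-m}$.

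Suppose that a $g$-measure exists. By Lemma \ref{led} below, there is an ergodic one, $\mu$. If $\mu(G)=0$, then $\mu$ is the fair coin measure, which is absurd. If $\mu(G)=1$, then $1/2=\mu([1])=1/2+\mu([0^m])/4$, whereas $\mu([0^m])\geq4^{-m}$. So there is no $g$-measure.
\end{Ex}

The next theorem gives the exact growth of $\D$ that non-nullness can compensate. For a non-decreasing sequence $\psi(n)\geq1$, let
\[
\Sigma(\psi)=\sum_{n\geq1}\frac{\psi(n)}{n}\,e^{-\psi(n)^2/2},
\]
and consider the hypothesis
\begin{itemize}
\item[{\bf (H3)}] $g\geq\varepsilon$, and $\log|\D^n|\leq nH_\varepsilon+\sigma_\varepsilon\sqrt n\,\psi(n)$ for all large $n$.
\end{itemize}

\begin{Theo}\label{test}
Let $0<\varepsilon<1/|A|$.
\begin{enumerate}
\item[(a)] If $\Sigma(\psi)=\infty$, every $g$-function satisfying {\bf (H3)} has a $g$-measure, which can be chosen to vanish on $\D$.
\item[(b)] If $\Sigma(\psi)<\infty$, some $g$-function satisfying {\bf (H3)} has no $g$-measure. It can be chosen locally constant outside a closed nowhere dense set, and with $\overline{gr}(\D)\leq e^{H_\varepsilon}$.
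\end{enumerate}
\end{Theo}

So the strict inequalities in Corollary \ref{coro}(iii) are optimal. At the critical rate, the bound $\log|\D^n|\leq nH_\varepsilon+\sigma_\varepsilon\sqrt{c\,n\log\log n}$ guarantees existence if and only if $c\leq2$.

Our last result explains why {\bf (H1)} contains a quantifier over $V$. Let $\mathcal K$ be the space of closed subsets of $X$, with the Hausdorff topology.

\begin{Theo}\label{borel}
Let $A=\{-1,1\}$. There is a continuous function $b:X\to[-\frac12,\frac12]$ with the following property. Fix $0<\eta\leq1/4$ and, for $K\in\mathcal K$, define
\[
g^K(xa)=\tfrac12\big(1+a\,(b(x)+\eta\1_K(x))\big)\geq\tfrac18 .
\]
Then the set of those $K$ for which a $g^K$-measure exists is not Borel in $\mathcal K$.
\end{Theo}

\begin{Rem}
In this family $\D=T^{-1}\partial K$, so each set $\D^n$ is a Borel function of $K$. So are $\sup_{[w]}g^K_n$ and $\sup_x\sum_{w\in W}g^K_n(xw)$, since their strict superlevel sets are projections of $\sigma$-compact subsets of $\mathcal K\times X$. No condition built from these quantities by countably many limits and comparisons can therefore be equivalent to existence. This applies in particular to conditions on the pressure or the growth of $\D$.
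\end{Rem}

\section{Proof of Theorem \ref{exact}}

For a $T$-invariant probability $\mu$, let $g_\mu$ be a $g$-function giving the conditional law of the last symbol under $\mu$. Thus $\mu$ is a $g_\mu$-measure, and its entropy is $h(\mu)=-\int\log g_\mu\,d\mu$. We write $H(\nu,\C_n)$ for the entropy of the partition $\C_n$ under a probability $\nu$. We use two standard facts \citep[Theorem 8.2 and the proof of Theorem 8.6]{Walters}. First, $h$ is upper semicontinuous on the invariant probabilities. Second, for any probabilities $\nu_n$, if $\frac1n\sum_{i<n}T^i_*\nu_n\to\mu$ along a subsequence, then $\mu$ is invariant and, along that subsequence,
\begin{equation}\label{mis}
h(\mu)\geq\limsup\tfrac1nH(\nu_n,\C_n).
\end{equation}

The first two lemmas are known. We include their proofs because our weights may vanish and be discontinuous.

\begin{Lem}\label{led}
For invariant $\mu$, let $I(\mu)=-h(\mu)-\int\log g\,d\mu$. Then $I(\mu)\geq0$, with equality if and only if $\mu$ is a $g$-measure. Almost every ergodic component of a $g$-measure is a $g$-measure.
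\end{Lem}

\begin{proof}
We have $I(\mu)=\int\sum_ag_\mu(xa)\log\frac{g_\mu(xa)}{g(xa)}\,d\mu(x)$. The integrand is a relative entropy, so it is non-negative and vanishes only if $g_\mu(x\,\cdot)=g(x\,\cdot)$. The last assertion follows because $I(\mu)$ is the average of $I$ over the ergodic decomposition of $\mu$.
\end{proof}

\begin{Lem}\label{vp}
If $\phi:X\to[0,1]$ is upper semicontinuous, then $P_\phi(X)$ is the maximum of $h(\mu)+\int\log\phi\,d\mu$ over the invariant probabilities $\mu$.
\end{Lem}

\begin{proof}
Let $Z_n=\sum_{C\in\C_n}\sup_C\phi_n$. For invariant $\mu$, Jensen's inequality gives
\[
n\Big(h(\mu)+\int\log\phi\,d\mu\Big)\leq H(\mu,\C_n)+\int\log\phi_n\,d\mu\leq\log Z_n .
\]
This proves one inequality, and settles the case where some $Z_n$ is zero. Otherwise, choose $x_C\in C$ maximising $\phi_n$ on $C$, and put $\nu_n=Z_n^{-1}\sum_C\phi_n(x_C)\delta_{x_C}$ and $\mu_n=\frac1n\sum_{i<n}T^i_*\nu_n$. Then
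\[
\tfrac1n\log Z_n=\tfrac1nH(\nu_n,\C_n)+\int\log\phi\,d\mu_n .
\]
Take a subsequence along which the left side tends to $P_\phi(X)$ and $\mu_n$ converges to some $\mu$. By \eqref{mis} and the upper semicontinuity of $\log\phi$, we get $P_\phi(X)\leq h(\mu)+\int\log\phi\,d\mu$.
\end{proof}

The penalty is designed so that Lemma \ref{vp} applies, however irregular $g$ may be.

\begin{Lem}\label{usc}
If $V$ is a Lusin function and $t>0$, then $ge^{-tV}$ is upper semicontinuous.
\end{Lem}

\begin{proof}
Let $y_n\to y$, and suppose that $g(y_n)e^{-tV(y_n)}\to\ell>0$. For large $n$, the points $y_n$ lie in a fixed set $\{V\leq r\}$, and so does $y$. Hence $g(y_n)\to g(y)$. Since $V$ is lower semicontinuous, $\ell\leq g(y)e^{-tV(y)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Fix a Lusin function $V$. Write $P(t)=P_{ge^{-tV}}(X)$ and $a_n=\inf_x\sum_{k=1}^nL^kV(x)$, and let $m$ be the left side of \eqref{formula}. By Lemmas \ref{vp} and \ref{usc},
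\begin{equation}\label{min}
-P(t)=\min_\mu\Big(I(\mu)+t\int V\,d\mu\Big),
\end{equation}
and the function being minimised is lower semicontinuous in $\mu$. As $I\geq0$, the ratio $-P(t)/t$ is non-negative and increases, as $t\downarrow0$, to a limit $c\in[0,\infty]$. We prove that
\[
c\leq\liminf a_n/n\leq\limsup a_n/n\leq m\leq c .
\]

For every $x$ we have $\sum_{w\in A^n}g_n(xw)S_nV(xw)=\sum_{k=1}^nL^kV(x)$. By Jensen's inequality,
\[
\sum_{w\in A^n}\sup_{[w]}(ge^{-tV})_n\geq\sum_{w\in A^n}g_n(xw)e^{-tS_nV(xw)}\geq\exp\Big(-t\sum_{k=1}^nL^kV(x)\Big).
\]
Optimising over $x$ gives $P(t)\geq-t\liminf a_n/n$, which is the first inequality. If $\mu$ is a $g$-measure, then $a_n\leq\int\sum_{k=1}^nL^kV\,d\mu=n\int V\,d\mu$. Hence $a_n/n\leq m$.

For the last inequality, assume $c<\infty$ and let $\mu_t$ be a minimiser in \eqref{min}. Both terms in \eqref{min} are non-negative, so $I(\mu_t)\leq ct$ and $\int V\,d\mu_t\leq c$. Let $\mu$ be the limit of $\mu_t$ along a sequence $t\downarrow0$. For each fixed $s>0$, lower semicontinuity gives
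\[
I(\mu)+s\int V\,d\mu\leq\liminf\Big(I(\mu_t)+s\int V\,d\mu_t\Big)\leq sc .
\]
Thus $\int V\,d\mu\leq c$ and, $s$ being arbitrary, $I(\mu)=0$. By Lemma \ref{led}, $\mu$ is a $g$-measure. This proves \eqref{formula}, the attainment of the infimum, and the sufficiency of {\bf (H1)}.

Conversely, let $\mu$ be a $g$-measure. Lusin's theorem provides closed sets $F_j$, $j\geq1$, such that $g|_{F_j}$ is continuous and $\mu(X\setminus F_j)\leq2^{-j}$. Taking finite unions, we may assume that they increase. The sublevel sets of $V=\sum_j\1_{X\setminus F_j}$ are the $F_j$, so $V$ is a Lusin function, and $\int V\,d\mu\leq1$. By \eqref{min}, $P(t)\geq-t$ for all $t>0$.
\end{proof}

\section{Proofs of Theorem \ref{cover}, Corollary \ref{coro} and Theorem \ref{test}}

Call $\mu$ a \emph{limit measure} if it is the weak limit of a subsequence of
\[
\mu_n=\frac1n\sum_{k=1}^n(L^*)^k\delta_{y_n}
\]
for some pasts $y_n$. Put $\nu_n=\sum_{w\in A^n}g_n(y_nw)\delta_{y_nw}$. Then $\mu_n=\frac1n\sum_{i<n}T_*^i\nu_n$, so limit measures are invariant. By \eqref{mis} and the definition of $h_g$, one of them satisfies $h(\mu)\geq h_g$.

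Part (iii) of the next lemma localises Theorem 1 of \citet{FGP} to invariant sets. We denote by $\bar g$ the upper semicontinuous envelope of $g$, which equals $g$ outside $\D$.

\begin{Lem}\label{limit}
Let $\mu$ be a limit measure.
\begin{enumerate}
\item[(i)] If $W\subset A^n$, then $\mu([W])\leq\sup_x\sum_{w\in W}g_n(xw)$.
\item[(ii)] For $\mu$-almost every $x$ and all $a$, $\inf g\leq g_\mu(xa)\leq\bar g(xa)$.
\item[(iii)] If $B=T^{-1}B$, $\mu(B)>0$ and $\mu(B\cap\D)=0$, then $\mu(\,\cdot\mid B)$ is a $g$-measure.
\end{enumerate}
\end{Lem}

\begin{proof}
For fixed $k$, the total variation of $(L^*)^k\mu_n-\mu_n$ tends to $0$. So, for continuous $f$, $\int f\,d\mu$ is the limit of $\int L^kf\,d\mu_n$ along the subsequence. Taking $f=\1_{[W]}$, with $k$ the length of the words of $W$, gives (i). Taking $f=\1_{[wa]}$ and $k=1$ gives
\[
(\inf g)\,\mu([w])\leq\mu([wa])\leq\int_{[w]}\bar g(xa)\,d\mu(x),
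\]
since $\1_{[w]}(x)\bar g(xa)$ is upper semicontinuous in $x$. The middle term equals $\int_{[w]}g_\mu(xa)\,d\mu(x)$ and $w$ is arbitrary, so (ii) follows.

Let $\mu'=\mu(\,\cdot\mid B)$. Since $\1_B(xa)=\1_B(x)$, it is a $g_\mu$-measure, and
\[
0=\mu'(\D)=\int\sum_ag_\mu(xa)\1_\D(xa)\,d\mu'(x).
\]
So for $\mu'$-almost every $x$ and each $a$, either $g_\mu(xa)=0$ or $xa\notin\D$. In both cases $g_\mu(xa)\leq g(xa)$, by (ii). The two sides have sum $1$ over $a$, so they are equal.
\end{proof}

Theorem \ref{cover} follows by applying the next lemma to a limit measure with $h(\mu)\geq h_g$.

\begin{Lem}\label{dim}
Let $\mu$ be a limit measure, and let $s=0$ or $0<s<h(\mu)$. If {\bf (H2)} holds for $s$, there is a $g$-measure vanishing on $\D$.
\end{Lem}

\begin{proof}
If $s=0$, Lemma \ref{limit}(i) gives $\mu([W])\leq\omega_0(W)$. Hence $\mu(\D)=0$, and Lemma \ref{limit}(iii) applies with $B=X$.

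Let $s>0$. By the Shannon--McMillan--Breiman theorem, $-\frac1n\log\mu(C_n(x))$ converges almost surely to an invariant function with integral $h(\mu)$. There is thus a set $B=T^{-1}B$ of positive measure on which the limit almost surely exceeds $s$. Up to a null set, $B$ is the union of the sets
\[
B_N=\{x\in B:\mu(C_n(x))\leq e^{-sn}\text{ for all }n\geq N\}.
\]
Fix $N$, and take a cover $(W_i)$ as in {\bf (H2)}, with $\eta<e^{-sN}$ and all $W_i$ non-empty. We claim that $\mu(B_N\cap[W_i])\leq\omega_s(W_i)$. For $n_i\geq N$, this follows from Lemma \ref{limit}(i) and the definition of $B_N$. For $n_i<N$ we have $|W_i|e^{-sn_i}>\eta$, so the minimum defining $\omega_s(W_i)$ is its first term, and Lemma \ref{limit}(i) suffices. Summing over $i$ gives $\mu(B_N\cap\D)\leq\eta$. Therefore $\mu(B\cap\D)=0$, and Lemma \ref{limit}(iii) concludes the proof.
\end{proof}

The probability vectors with all entries at least $\varepsilon$ form a simplex whose vertices are the permutations of $p$. By strict concavity,
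\begin{equation}\label{simplex}
q\geq\varepsilon\ \Longrightarrow\ -\sum_aq_a\log q_a\geq H_\varepsilon,
\end{equation}
with equality only if $q$ is a permutation of $p$.

\begin{proof}[Proof of Corollary \ref{coro}]
In case (i), take $s=0$ and the single set $W=\D^n$ for a suitable $n$. In case (ii), take $\dim\D<s<h_g$. Then $\D$ can be covered by cylinders of lengths $n_i$ with $\sum_ie^{-sn_i}$ arbitrarily small, which gives {\bf (H2)}. In case (iii), \eqref{simplex} and the chain rule for entropy give $h_g\geq H_\varepsilon$, so (ii) applies.
\end{proof}

For Theorem \ref{test} we need the integral test of \citet{Feller}. Let $Y_0,Y_1,\ldots$ be bounded i.i.d.\ random variables with mean $H$ and variance $\sigma^2>0$, and let $\psi\geq1$ be non-decreasing. Then the probability that $Y_0+\dots+Y_{n-1}>nH+\sigma\sqrt n\,\psi(n)$ for infinitely many $n$ is $0$ if $\Sigma(\psi)<\infty$, and $1$ otherwise.

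In the rest of this section we write $H=H_\varepsilon$ and $\sigma=\sigma_\varepsilon$. We put $\psi_0(n)=\sqrt{\log(n+2)}$, so that $\Sigma(\psi_0)<\infty$.

\begin{proof}[Proof of Theorem \ref{test}(a)]
We may assume $\D\neq\emptyset$. Let $\mu$ be a limit measure. By Lemma \ref{limit}(ii) and \eqref{simplex}, $h(\mu)\geq H$.

The function $ue^{-u^2/2}$ decreases on $[1,\infty)$, so $\Sigma(\psi)=\infty$ forces $\psi(n)\leq\psi_0(n)$ for infinitely many $n$. By {\bf (H3)}, $\liminf_n|\D^n|e^{-sn}=0$ for every $s>H$, so {\bf (H2)} holds for all such $s$. If $h(\mu)>H$, we conclude by Lemma \ref{dim}.

Suppose now that $h(\mu)=H$. By the case of equality in \eqref{simplex}, $g_\mu(x\,\cdot)$ is a permutation of $p$ for almost every $x$. Put $Y_i(x)=-\log g_\mu(T^ix)$. The conditional law of $Y_i$ given $T^{i+1}x$ is then a fixed law, with mean $H$ and variance $\sigma^2$. Since the $Y_j$ with $j>i$ are functions of $T^{i+1}x$, the variables $Y_i$ are i.i.d. Let $R_n=Y_0+\dots+Y_{n-1}=-\log(g_\mu)_n$. For $w\in A^n$ and real $r$,
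\[
\mu([w]\cap\{R_n\geq r\})=\int(g_\mu)_n(xw)\,\1_{\{R_n(xw)\geq r\}}\,d\mu(x)\leq e^{-r}.
\]
Summing over $w\in\D^n$ gives $\mu(\D\cap\{R_n\geq\log|\D^n|+2\log n\})\leq n^{-2}$. By the Borel--Cantelli lemma and {\bf (H3)}, almost every point of $\D$ satisfies
\begin{equation}\label{upper}
R_n\leq nH+\sigma\sqrt n\,\psi(n)+2\log n\quad\text{for all large }n .
\end{equation}

On the other hand, $\tilde\psi=\psi+1/\psi$ is non-decreasing and $\tilde\psi^2\leq\psi^2+3$, so $\Sigma(\tilde\psi)=\infty$. Applying the integral test to $\tilde\psi$ and to $\psi_0$, we find that almost surely
\[
\sigma\sqrt n\,\tilde\psi(n)<R_n-nH\leq\sigma\sqrt n\,\psi_0(n)
\]
for infinitely many $n$. For such $n$ we have $\psi(n)\leq\psi_0(n)$, and hence $\sigma\sqrt n/\psi(n)>2\log n$ once $n$ is large. So \eqref{upper} fails almost surely. It follows that $\mu(\D)=0$, and $\mu$ is a $g$-measure by Lemma \ref{limit}(iii).
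\end{proof}

\begin{proof}[Proof of Theorem \ref{test}(b)]
Replacing $\psi$ by $\min(\psi,\psi_0)$ keeps $\Sigma(\psi)$ finite, so we may assume $\psi\leq\psi_0$. Let $\nu$ be the product measure with marginal $p$, and let $f(x)=-\log p_{x_0}$, so that $\nu(C_n(x))=e^{-S_nf(x)}$. By the integral test, the closed set
\[
F=\{x:S_nf(x)\leq nH+\sigma\sqrt n\,\psi(n)\text{ for all }n\geq n_0\}
\]
has $\nu(F)>0$ if $n_0$ is large. For $n\geq n_0$, each cylinder of length $n$ meeting $F$ has $\nu$-measure at least $e^{-nH-\sigma\sqrt n\psi(n)}$. Hence $\log|F^n|\leq nH+\sigma\sqrt n\,\psi(n)$.

Choose a word $v$ with $(|v|+1)H\geq\log|A|$, put $K=Fv$, and define
\[
g(xa)=p_a\ \text{ if }x\notin K,\qquad g(xa)=1/|A|\ \text{ if }x\in K .
\]
Then $g\geq\varepsilon$, and $g$ is locally constant outside the closed set $T^{-1}K$. For large $n$,
\[
|\D^n|\leq|(T^{-1}K)^n|=|A|\,|F^{n-|v|-1}|\leq e^{nH+\sigma\sqrt n\,\psi(n)} .
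\]
So {\bf (H3)} holds and $\overline{gr}(\D)\leq e^H$. Since $H<\log|A|$, the set $T^{-1}K$ contains no cylinder.

Suppose that a $g$-measure exists, and let $\mu$ be an ergodic one. If $\mu(K)=0$, then $\mu=\nu$, contradicting $\nu(K)>0$. So $\mu(K)>0$. As $\limsup\frac1nS_nf\leq H$ on $K$, Birkhoff's theorem gives $\int f\,d\mu\leq H$. But $Lf=H$ outside $K$, while on $K$
\[
Lf=-\frac1{|A|}\sum_a\log p_a\geq\log|A|>H .
\]
Hence $\int f\,d\mu=\int Lf\,d\mu>H$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{borel}}

We first build a continuous $g$-function with a continuum of ergodic measures. We then show that a jump on a closed set can eliminate a prescribed family of them.

Let $\pi$ be the nearest point projection of $\mathbb R$ onto $[-1,1]$, and let $m_k=16^k$. Define recursively, for $k\geq1$,
\[
u_k(x)=\pi\Big(\frac{2^k}{m_k}\sum_{i=0}^{m_k-1}\Big[x_{-i}-\sum_{1\leq l<k}2^{-l-1}u_l(T^{i+1}x)\Big]\Big),
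\]
and put $b=\sum_{k\geq1}2^{-k-1}u_k$. Each $u_k$ depends on finitely many coordinates, so $b$ and $g^\emptyset$ are continuous, and $|b|\leq1/2$.

\begin{Lem}\label{phases}
There are uncountably many ergodic $g^\emptyset$-measures.
\end{Lem}

\begin{proof}
Fix $\tau\in[-1,1]$. Let $b^{(N)}=\sum_{l=1}^N2^{-l-1}u_l+2^{-N-1}\tau$, and let $\lambda_N$ be a stationary measure for the Markov kernel $\frac12(1+a\,b^{(N)}(x))$. The functions $\xi_i(x)=x_{-i}-b^{(N)}(T^{i+1}x)$ are orthogonal in $L^2(\lambda_N)$, with norm at most $1$. For $k\leq N$, the argument of $\pi$ in the definition of $u_k$ equals
\[
\tau+\frac{2^k}{m_k}\sum_{i<m_k}\xi_i+\frac1{m_k}\sum_{i<m_k}\sum_{l=k}^N2^{k-l-1}\big(u_l\circ T^{i+1}-\tau\big).
\]
Put $e_k=\|u_k-\tau\|_{L^2(\lambda_N)}$. Since $\pi$ is $1$-Lipschitz and fixes $\tau$, and $\lambda_N$ is invariant,
\[
e_k\leq2^{-k}+\tfrac12e_k+\tfrac12\max_{k<l\leq N}e_l,
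\]
where an empty maximum is $0$. Downward induction on $k$ gives $e_k\leq2^{2-k}$.

As $b^{(N)}\to b$ uniformly, any accumulation point $\lambda$ of $(\lambda_N)$ is a $g^\emptyset$-measure. It satisfies $\|u_k-\tau\|_{L^2(\lambda)}\leq2^{2-k}$ for all $k$. So $u_k\to\tau$ almost surely under $\lambda$, and hence under almost every ergodic component of $\lambda$. Different values of $\tau$ give different ergodic measures.
\end{proof}

For $n\geq1$, consider the closed set
\[
M_n=\Big\{x:\Big|\sum_{i<m}\big(x_{-i}-b(T^{i+1}x)\big)\Big|\leq m^{3/4}\text{ for all }m\geq n\Big\}.
\]
By Azuma's inequality and the Borel--Cantelli lemma, every $g^\emptyset$-measure is concentrated on $\bigcup_nM_n$. Given a countable family $(B_j)$ of closed sets, enumerate the sets $B_j\cap M_n$ as $F_1,F_2,\ldots$, and put
\begin{equation}\label{K}
K=\{1^\infty\}\cup\bigcup_{i\geq1}F_i1^i,
\end{equation}
where $1^i$ is the word made of $i$ ones. This set is closed, because $F_i1^i$ is closed and contained in $[1^i]$.

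\begin{Lem}\label{kill}
The ergodic $g^K$-measures are exactly the ergodic $g^\emptyset$-measures that vanish on every $B_j$.
\end{Lem}

\begin{proof}
Both kernels take values in $[1/8,7/8]$. So a measure $\mu$ for either of them satisfies $\mu(\{1^\infty\})=0$ and $8^{-i}\mu(F_i)\leq\mu(F_i1^i)\leq\mu(F_i)$. Thus $\mu(K)=0$ if and only if $\mu(F_i)=0$ for all $i$. In particular, a $g^\emptyset$-measure that vanishes on every $B_j$ vanishes on $K$, and is a $g^K$-measure.

Conversely, let $\mu$ be an ergodic $g^K$-measure. Then
\[
\int\big(x_0-b(Tx)\big)\,d\mu(x)=\eta\,\mu(K).
\]
If $\mu(K)>0$, some $M_n$ has positive measure, and Birkhoff's theorem shows that the integral is $0$, a contradiction. Hence $\mu(K)=0$. So $\mu$ is a $g^\emptyset$-measure that vanishes on every $B_j\cap M_n$, and therefore on every $B_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{borel}]
Let $d$ be a metric for the weak topology, and let $\rho_m(x)=\frac1m\sum_{i<m}\delta_{T^ix}$. The ergodic $g^\emptyset$-measures form a Borel set, which is uncountable by Lemma \ref{phases}. It therefore contains a Cantor set $Z$. Let $Q$ be a countable dense subset of $Z$.

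For each $q\in Q$, choose a closed set $B_q$ with $q(B_q)>0$ on which $\rho_m(x)\to q$. Every other ergodic measure vanishes on $B_q$. For a non-empty closed set $Y\subset Z$ and $j\geq1$, let
\[
B_j(Y)=\{x:d(\rho_m(x),Y)\geq1/j\text{ for all }m\geq j\}.
\]
An ergodic measure vanishes on all the closed sets $B_j(Y)$ if and only if it belongs to $Y$.

Let $K(Y)$ be the set \eqref{K} built from the $B_q$ and the $B_j(Y)$, with an enumeration that does not depend on $Y$. By Lemma \ref{kill}, the ergodic $g^{K(Y)}$-measures are the elements of $Y\setminus Q$. By Lemma \ref{led}, a $g^{K(Y)}$-measure thus exists if and only if $Y\not\subset Q$.

Each function $(Y,x)\mapsto d(\rho_m(x),Y)$ is continuous, so $\{(Y,x):x\in K(Y)\}$ is closed. Since $X$ is compact, $Y\mapsto K(Y)$ is upper semicontinuous, hence Borel. If the set in the theorem were Borel, so would be $\{Y:Y\subset Q\}$. This contradicts a theorem of Hurewicz: the compact subsets of a countable dense subset of a Cantor set form a complete coanalytic, hence non-Borel, set \citep[Section 27.B]{Kechris}.
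\end{proof}

\section{Questions and perspectives}

Theorem \ref{borel} excludes an explicit characterisation of existence in general, but not within smaller classes. Its proof starts from a continuous kernel with uncountably many ergodic measures. We do not know whether existence is a Borel property for non-null kernels that take only two transition vectors, one of them on a closed set, like those in the proof of Theorem \ref{test}(b).

We have not addressed uniqueness. The variations of the kernel in Example \ref{auto} do not tend to zero at any point, so criteria based on their summability say nothing about it. It would be interesting to decide whether this kernel has a unique $g$-measure giving full mass to the set where the series converges, at least when $\chi$ has a small Lipschitz constant.

\end{document}
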